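\documentclass{amsproc}
\usepackage{amssymb,amsmath,mathrsfs}
\allowdisplaybreaks
\newcommand{\CO}{\mathcal{O}}
\newcommand{\RN}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fx}{\mathfrak{x}}\newcommand{\fy}{\mathfrak{y}}
\newcommand{\Sym}{\mathrm{Sym}^2}
\newcommand{\sumst}{\sideset{}{^{\star}}\sum}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Symmetric Square Large Sieve beyond the Eisenstein Barrier]{Symmetric Square Large Sieve for $\mathrm{PSL}_2(\mathbb{Z}[i])\backslash \mathrm{PSL}_2(\mathbb{C})$\\ beyond the Eisenstein Barrier}
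\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the cuspidal representations on $\mathrm{PSL}_2(\mathbb{Z}[i])\backslash \mathrm{PSL}_2(\mathbb{C})$ with spectral parameters $|t|\leqslant T$, $|p|\leqslant P$. We prove a large sieve inequality of length $N$ for their symmetric squares with constant $(T^2+P^2)(TP+N^2/(TP)^2)(TPN)^{\eps}$. This removes one of the three terms in the inequality of Qi and reduces another. It is optimal for $N\leqslant (TP)^{3/2}$; when $P=T$, the optimal range grows from $N\leqslant T^2$ to $N\leqslant T^3$. We also show, using base change forms, that the ideal bound ``size of the family plus length'' is false when $T$ and $P$ differ by a power.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetric Squares and the Large Sieve}

Mean values of symmetric square $L$-functions entered the study of prime geodesics with Iwaniec \cite{Iw} in 1984. For the modular surface, the mean Lindel\"of bound that he asked for was deduced from the spectral large sieve by Luo and Sarnak \cite{LS} in 1995.

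On the Picard manifold $\mathrm{PSL}_2(\mathbb{Z}[i])\backslash\mathbb{H}^3$, the corresponding hypothesis of Koyama \cite{Ko} is the case $\alpha=3$ of
\[
\sum_{t_j\leqslant T}|L(s,\Sym u_j)|^2\ll |s|^AT^{\alpha+\eps},\qquad \mathrm{Re}(s)=\frac12 .
\]
Balkanova et al.\ \cite{BCCFL} obtained $\alpha=4$ in 2019, and Balkanova and Frolenkov \cite{BF} obtained $\alpha=11/3$ in 2022. In 2024, Qi \cite{Qi} reached $\alpha=7/2$. His tool was a large sieve inequality for symmetric squares on $\mathrm{PSL}_2(\mathbb{Z}[i])\backslash\mathrm{PSL}_2(\mathbb{C})$, built on the work of Young \cite{Yo} over $\mathbb{Q}$.

In 2026, Li and Qi \cite{LQ} proved $\alpha=3$, and with it the exponent $36/23$ in the prime geodesic theorem; see \cite{Ka} for subsequent work on that exponent. Their proof, like that of Khan and Young \cite{KY}, applies Poisson summation to the smooth coefficients of the approximate functional equation. It says nothing about arbitrary coefficients, for which \cite[Theorem 1]{Qi} is, to our knowledge, still the best result. That theorem is the subject of this paper.

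\subsection{Main Results}

Put $\CO=\mathbb{Z}[i]$. Let $\Pi_c$ be the set of Hecke invariant cuspidal representations in $L^2(\mathrm{PSL}_2(\CO)\backslash\mathrm{PSL}_2(\mathbb{C}))$. Each $\pi\in\Pi_c$ is induced from a character $\mathrm{diag}(\sqrt z,1/\sqrt z)\mapsto |z|^{it_\pi}(z/|z|)^{p_\pi}$ with $(t_\pi,p_\pi)\in\mathbb{R}\times\mathbb{Z}$. Let $\lambda_\pi$ denote its Hecke eigenvalues, and set
\[
\omega_\pi=\frac1{L(1,\Sym\pi)},\qquad \Pi_c(T,P)=\{\pi\in\Pi_c:|t_\pi|\leqslant T,\ |p_\pi|\leqslant P\}.
\]
Define $\varDelta(T,P,N)$ to be the least number such that
\begin{equation}\label{eq:def}
\sum_{\pi\in\Pi_c(T,P)}\omega_\pi\bigg|\sum_{\RN(\fn)\leqslant N}a_{\fn}\lambda_\pi(\fn^2)\bigg|^2\leqslant\varDelta(T,P,N)\sum_{\RN(\fn)\leqslant N}|a_{\fn}|^2
\end{equation}
for all complex sequences indexed by the non-zero ideals of $\CO$.

All the bounds below are symmetric in $T$ and $P$, so we make comparisons for $P\leqslant T$. In this case Qi's theorem reads
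\begin{equation}\label{eq:Qi}
\varDelta(T,P,N)\ll\Big(T^3P+TPN+\frac{TN^2}{P^3}\Big)(TN)^\eps .
\end{equation}
The first term is the size of the family, so \eqref{eq:Qi} is optimal for $N\leqslant\min\{T^2,TP^2\}$. The second term is the size of the contribution of the Eisenstein series, and no argument that discards them by positivity can remove it.

\begin{thm}\label{thm:main}
Let $T,P,N\geqslant1$ and $\eps>0$. Then
\begin{equation}\label{eq:main}
\varDelta(T,P,N)\ll_\eps\big(T^2+P^2\big)\bigg(TP+\frac{N^2}{T^2P^2}\bigg)(TPN)^\eps .
\end{equation}
\end{thm}

For $P\leqslant T$ the bound is $(T^3P+N^2/P^2)(TN)^\eps$. Thus the second term of \eqref{eq:Qi} is gone, the third is divided by $T/P$, and the optimal range becomes
\[
N\leqslant(TP)^{3/2}.
\]
For $P=T$ this is $N\leqslant T^3$ instead of $N\leqslant T^2$. For the Maass forms on the Picard manifold (take $P=1$) it is $N\leqslant T^{3/2}$ instead of $N\leqslant T$.

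One would most like to have the ideal bound $TP(T^2+P^2)+N$ for all $N$. Our second theorem disproves this. Define
\[
\mathscr{B}(T,P,N)=\big(T^2+P^2\big)\big(TP+\sqrt N\big)+N .
\]

\begin{thm}\label{thm:two}
Let $T,P,N\geqslant1$ and $\eps>0$. Then
\begin{equation}\label{eq:upper}
\varDelta(T,P,N)\ll_\eps\mathscr{B}\big(T,P,N^{4/3}\big)(TPN)^{\eps}.
\end{equation}
If $T$ and $P$ exceed a suitable absolute constant, then also
\begin{equation}\label{eq:lower}
\varDelta(T,P,N)\gg_\eps\mathscr{B}(T,P,N)(TPN)^{-\eps}.
\end{equation}
\end{thm}

For $P\leqslant T$ the ideal bound therefore fails by a power of $T$ whenever $(TP)^{2+\delta}\leqslant N\leqslant T^{4-\delta}$, with $\delta>0$ fixed. We expect \eqref{eq:lower} to give the true order, but we prove this only for $N\leqslant(TP)^{3/2}$.

The longer optimal range has the following consequences for moments.

\begin{thm}\label{thm:moments}
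Let $T,P\geqslant1$, $\mathrm{Re}(s)=1/2$, and $|s|\leqslant T+P$. Then
\begin{align}
\label{eq:2nd}
\sum_{\pi\in\Pi_c(T,P)}|L(s,\Sym\pi)|^2&\ll_\eps TP(T+P)^{2+\eps}+|s|^{2/3}(T+P)^{10/3+\eps},\\
\label{eq:4th}
\sum_{\pi\in\Pi_c(T,P)}|L(s,\Sym\pi)|^4&\ll_\eps|s|^{8/3}(T+P)^{16/3+\eps}.
\end{align}
\end{thm}

For $P=T$ the second moment is $O(T^{4+\eps})$ uniformly in $|s|\leqslant T$, where \cite[Theorem 2]{Qi} has $O(|s|^{3+\eps}T^{4+\eps})$. For the fourth moment, \eqref{eq:Qi} gives the exponent $6$ in place of $16/3$. We claim no new exponent in the prime geodesic theorem, since the moment used there is already optimal by \cite{LQ}.

\subsection{Method and Remarks}

The Hecke relations reduce \eqref{eq:def} to bilinear forms whose kernel is the spectral average of $\lambda_\pi(\fk^2)$. As in \cite{Yo,Qi}, we apply the Kuznetsov formula and expand the Kloosterman sums, twisted by the phase of the Bessel integral, into multiplicative characters. The argument then departs from \cite{Qi} in two ways.

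First, for each character we evaluate the whole sum over the moduli. This produces a Hecke $L$-function, and for the trivial character its pole cancels the main term of the Eisenstein contribution exactly. Cancellation between Kloosterman and Eisenstein terms in a large sieve was used earlier by Luo \cite{Luo}; see also \cite{QQ}.

Second, when $T$ and $P$ are far apart, the Mellin transform of the Bessel integral spreads out only in the angular frequency. We therefore use a hybrid large sieve adapted to thin sectors.

The lower bound comes from the correlation of base change forms with the rational integers. That a bias can defeat an ideal large sieve is known from Iwaniec--Li \cite{IL} and Dunn--Radziwi\l\l{} \cite{DR}. The special behavior of lifted forms on arithmetic $3$-manifolds goes back to Rudnick and Sarnak \cite{RS}.

\subsection*{Convention}
We write
\[
U=\min\{T,P\},\qquad V=\max\{T,P\},\qquad Y_0=V/U,\qquad X=2TPN .
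\]
The constant $\eps>0$ is small and $A>0$ is large. Both may change from line to line, and implied constants may depend on them. A quantity is negligible if it is $O(X^{-A})$ for every $A$.

\section{Basic Notions}

Gothic letters denote non-zero ideals, with $\fk=(k)$ and so on, and $\fp$ is a prime ideal. The functions $\mu,\varphi,\tau$ are those of $\CO$. Put
\[
e[z]=\exp(2\pi i\,\mathrm{Re}(z)),\qquad \eta_l(z)=(z/|z|)^l,\qquad S(m,n;c)=\sumst_{\alpha\,(\mathrm{mod}\,c)}e\Big[\frac{\alpha m+\bar\alpha n}c\Big],
\]
where $\alpha\bar\alpha\equiv1\,(\mathrm{mod}\,c)$. A star restricts a sum to invertible classes or to primitive characters. Dirichlet characters need not be trivial on units, and the trivial character is primitive modulo $(1)$. Integrals over $\mathbb{C}$ are taken with Lebesgue measure, and $\nabla^2$ is the Euclidean Laplacian.

For a function $\Phi$ on ideals define
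\[
\|\Phi\|=\sup\bigg|\sum_{\fm}\sum_{\fn}a_{\fm}b_{\fn}\Phi(\fd\fm\fn)\bigg|.
\]
The supremum is over all $\fd$ and $M\geqslant1/2$ with $\RN(\fd)M\leqslant N$, and all sequences $a,b$ of $\ell^2$-norm one supported on ideals with norm in $(M,2M]$. By Cauchy--Schwarz,
\begin{equation}\label{eq:HS}
\|\Phi\|^2\ll X^\eps\sum_{\RN(\fk)\leqslant4N^2}|\Phi(\fk)|^2 .
\end{equation}
In particular, a pointwise negligible function has negligible norm. From now on $\RN(\fk)\leqslant4N^2$.

\section{A Hybrid Large Sieve on Thin Sectors}

\begin{lem}\label{lem:LS}
For $C,Y,L\geqslant1$ and complex numbers $b_n$ indexed by the $n\in\CO$ with $0<\RN(n)\leqslant L$, we have
\[
\sum_{\RN(\ff)\leqslant C}\ \sumst_{\chi\,(\mathrm{mod}\,\ff)}\ \sum_{|l|\leqslant Y}\bigg|\sum_nb_n\chi(n)\eta_l(n)\bigg|^2\ll\big(C^2Y+CY\sqrt L+L\big)\sum_n|b_n|^2 .
\]
\end{lem}

\begin{proof}
We use the method of Gallagher \cite{Ga}. Let $\Omega_\phi$ be the set of $z$ with $|z|\leqslant\sqrt L$ and argument within $1/Y$ of $\phi$. Parseval's identity in $\phi$, followed by the usual passage to additive characters through Gauss sums, bounds the left side by a constant times
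\[
Y^2\int_0^{2\pi}\sum_{\RN(\ff)\leqslant C}\ \sumst_{\alpha\,(\mathrm{mod}\,\ff)}\bigg|\sum_{n\in\Omega_\phi}b_ne\Big[\frac{\alpha n}f\Big]\bigg|^2d\phi .
\]
The points $\alpha/f$ are $1/C$-separated in $\mathbb{C}/\CO$. The sector $\Omega_\phi$ lies in a rectangle with sides $\sqrt L$ and $2\sqrt L/Y$. Its indicator function therefore has a non-negative Schwartz majorant with integral $O((\sqrt L+C)(\sqrt L/Y+C))$ and with Fourier transform supported in the disc of radius $1/2C$. After dualizing, inserting this majorant, and applying Poisson summation, only the diagonal survives. Hence the integrand is
\[
\ll(\sqrt L+C)(\sqrt L/Y+C)\sum_{n\in\Omega_\phi}|b_n|^2 .
\]
Each $n$ belongs to $\Omega_\phi$ for a set of $\phi$ of measure $2/Y$, and the lemma follows.
\end{proof}

\section{The Kuznetsov Formula}

Fix an even, non-negative, smooth function $g$ supported in $[-1/10,1/10]$ such that $\hat g(t)=\int g(r)e^{-2itr}dr$ is non-negative on $\mathbb{R}$ and at least $1$ on $[-1,1]$. A suitable convolution square will do. Put
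\[
h(t,p)=\hat g(t/T)\hat g(p/P),\qquad G(r+i\theta)=\pi^2TP\,g(Tr)g(P\theta).
\]
Fourier inversion and Poisson summation give, for $j=1,2$ and $w=r+i\theta$,
\begin{equation}\label{eq:Poisson}
\sum_{p\in j\mathbb{Z}}\int_{\mathbb{R}}h(t,p)e^{2i(tr+p\theta)}dt=\frac1j\sum_{n\in\mathbb{Z}}G\Big(w+\frac{\pi in}j\Big).
\end{equation}
For even $p$, let $\vartheta=\vartheta_{t,p}$ be the Hecke character $(n)\mapsto|n|^{2it}\eta_{2p}(n)$.

We use the sum formula of Bruggeman and Motohashi \cite[Theorem 10.1]{BM} with the frequencies $k^2$ and $1$.\footnote{The Eisenstein term is needed exactly, so we keep the normalization of \cite{BM}, in which all even $p$ occur. The version in \cite[Lemma 5.1]{Qi} has half of our geometric side and lists only $p\in4\mathbb{Z}$; there the Eisenstein term is used only through its positivity.} It applies because $h$ is even, entire in $t$, and rapidly decreasing in horizontal strips.

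\begin{lem}\label{lem:Kuz}
There are weights $\omega'_\pi\asymp\omega_\pi$, the squared moduli of the first Fourier coefficients, such that
\begin{equation}\label{eq:Kuz}
\mathscr{C}(\fk)+\mathscr{E}(\fk)=\mathscr{D}(\fk)+\mathscr{K}(\fk),
\end{equation}
where
\begin{align*}
\mathscr{C}(\fk)&=\sum_{\pi\in\Pi_c}\omega'_\pi h(t_\pi,p_\pi)\lambda_\pi(\fk^2),\\
\mathscr{E}(\fk)&=\frac1{2\pi}\sum_{p\in2\mathbb{Z}}\int_{\mathbb{R}}\frac{h(t,p)}{|L(1,\vartheta)|^2}\sum_{\fa|\fk^2}\vartheta(\fa\fk^{-1})\,dt,\\
\mathscr{D}(\fk)&=\frac{\delta_{\fk=(1)}}{4\pi^3}\sum_{p\in\mathbb{Z}}\int_{\mathbb{R}}h(t,p)(t^2+p^2)\,dt,\\
\mathscr{K}(\fk)&=\frac1{16\pi^3}\sum_{c\neq0}\frac{S(k^2,1;c)}{\RN(c)}\sum_{p\in\mathbb{Z}}\int_{\mathbb{R}}h(t,p)\boldsymbol{J}_{it,p}\Big(\frac{2\pi k}c\Big)(t^2+p^2)\,dt .
\end{align*}
\end{lem}

The Bessel kernel is normalized as in \cite{Qi}. By \cite[Theorem 12.1]{BM} and Bessel's integral for $J_{2p}$, it is given by
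\[
\boldsymbol{J}_{it,p}(2\pi z)=2\int_{\mathbb{R}}\int_0^{2\pi}e^{2i(tr+p\theta)}e[2z\cosh(r+i\theta)]\,d\theta\,dr .
\]
The inner integral is $O_z(e^{-|r|/3})$ uniformly in $p$, so we may integrate over $(t,p)$ first. By \eqref{eq:Poisson}, with $t^2+p^2$ acting as $-\nabla^2/4$,
\[
\sum_p\int_{\mathbb{R}}h(t,p)\boldsymbol{J}_{it,p}(2\pi z)(t^2+p^2)\,dt=-\frac12\sum_\pm\int_{\mathbb{C}}\nabla^2G(w)\,e[\pm2z\cosh w]\,dw .
\]
For Gaussian $h$ this is \cite[Lemma 6.1]{Qi}.

The two signs are exchanged by $c\mapsto-c$. Put $v=2\sinh(w/2)$ and $G_*(v)=G(w)$, so that $2\cosh w=2+v^2$. Since $\nabla^2G(w)\,dw$ is conformally invariant,
\begin{equation}\label{eq:K}
\mathscr{K}(\fk)=-\frac1{16\pi^3}\sum_{c\neq0}\frac{S(k^2,1;c)e[2k/c]}{\RN(c)}H\Big(\frac kc\Big),\qquad H(z)=\int_{\mathbb{C}}\nabla^2G_*(v)\,e[zv^2]\,dv .
\end{equation}
Green's formula shows that
\begin{equation}\label{eq:Hsmall}
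H(z)=-16\pi^2|z|^2\int_{\mathbb{C}}G_*(v)|v|^2e[zv^2]\,dv\ll|z|^2 .
\end{equation}

We shall see that $\mathscr{K}$ and $\mathscr{E}$ have the same main term
\[
\mathscr{M}(\fk)=\frac{G(0)}{4\pi}\prod_{\fp|\fk}\bigg(1-\frac1{\RN(\fp)}\bigg)^2\prod_{\fp\nmid\fk}\bigg(1+\frac1{\RN(\fp)^2}\bigg).
\]

\begin{prop}\label{prop:K}
We have $\|\mathscr{K}-\mathscr{M}\|\ll\big(UV^3+V^2\sqrt N+N^2/U^2\big)X^\eps$.
\end{prop}

\begin{prop}\label{prop:E}
We have $\|\mathscr{E}-\mathscr{M}\|\ll VNX^\eps$.
\end{prop}

\section{Archimedean Analysis}\label{sec:arch}

In \S\S\ref{sec:arch}--\ref{sec:K} we write $s=\sigma+it$ and $\sigma_-=\max\{0,-\sigma\}$. For $l\in\mathbb{Z}$ and $\sigma>-1/2$ define
\begin{gather*}
I(s,l)=\int_{\mathbb{C}}\nabla^2G_*(v)|v|^{4s}\eta_{2l}(v)\,dv,\qquad
\gamma(s,l)=\pi^{1+2s}i^{|l|}\frac{\Gamma(|l|/2-s)}{\Gamma(1+|l|/2+s)},\\
\widetilde H(s,l)=\gamma(s,l)I(s,l).
\end{gather*}

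\begin{lem}\label{lem:arch}
The function $\widetilde H(s,l)$ is holomorphic for $-1/2<\sigma<1$, and $\widetilde H(0,0)=-8\pi^2G(0)$. In this strip
\begin{equation}\label{eq:Mellin}
H(z)=\frac1{2\pi^2i}\sum_{l\in\mathbb{Z}}\int_{(\sigma)}\widetilde H(s,l)\RN(z)^s\eta_l(z)\,ds .
\end{equation}
With $y=1+|l|$, we have, locally uniformly in $\sigma$,
\begin{equation}\label{eq:Hbound}
\widetilde H(s,l)\ll UV^{1-4\sigma}y^{2\sigma}\max\big\{1,(Y_0/y)^{4\sigma-1}\big\}\frac{\log2V}{(1+|t|+y/Y_0)^A}.
\end{equation}
\end{lem}

\begin{proof}
For $\sigma>0$, Green's formula gives
\begin{equation}\label{eq:Green}
I(s,l)=(16s^2-4l^2)\int_{\mathbb{C}}G_*(v)|v|^{4s-2}\eta_{2l}(v)\,dv .
\end{equation}
The poles of $\gamma$ in the strip are $(s,l)=(0,0)$ and $(1/2,\pm1)$. They are cancelled because $\int\nabla^2G_*=0$ and by \eqref{eq:Green}. Moreover $\gamma(s,0)\sim-\pi/s$ as $s\to0$, while
\[
\partial_sI(0,0)=4\int_{\mathbb{C}}\nabla^2G_*(v)\log|v|\,dv=8\pi G(0).
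\]
This gives the value of $\widetilde H(0,0)$.

Write $v=v_1+iv_2$. The map $v\mapsto w$ preserves both axes, so $r/v_1$ and $\theta/v_2$ are fixed smooth functions of size $\asymp1$ on $|v|\leqslant1/2$. Hence $G_*(v)=TP\,\Psi(Tv_1,Pv_2)$, where the support and the derivatives of $\Psi$ are bounded independently of $T$ and $P$.

Use a radial partition of unity to write $G_*=\sum_YG_Y$, with $Y=1,2,4,\ldots$ and $Y\ll Y_0$. Here $G_Y$ is supported on $|v|\asymp Y/V$ for $Y\geqslant2$, and on $|v|\ll1/V$ for $Y=1$. Its support has area $O(Y/V^2)$, and in polar coordinates $v=\rho e^{i\phi}$,
\[
(\rho\,\partial_\rho)^a\partial_\phi^b\,G_Y\ll UV\cdot Y^b .
\]
Let $I_Y$ be the corresponding part of $I$. We integrate by parts in $\log\rho$ and $\phi$. For $Y\geqslant2$ we do so in \eqref{eq:Green}. For $Y=1$ we do so in the defining integral, where there is no boundary term because $4\sigma+2>0$. In both cases
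\[
I_Y(s,l)\ll y^2\,UV^{1-4\sigma}Y^{4\sigma-1}(1+|t|+y/Y)^{-A}.
\]
Away from its poles, $\gamma(s,l)\ll(1+|t|)^{O(1)}y^{-1-2\sigma}$ by Stirling's formula. The resulting bound for $\gamma I_Y$ persists near the poles, by the maximum principle for the holomorphic function $(V/Y)^{4s}\gamma I_Y$. Summing over $Y$ proves \eqref{eq:Hbound}.

Finally, the $l$-th Fourier coefficient of $H$ on the circle $|z|=\rho$ is
\[
i^{|l|}\int_{\mathbb{C}}\nabla^2G_*(v)\eta_{2l}(v)J_{|l|}(2\pi\rho|v|^2)\,dv .
\]
For $-1/4<\sigma<0$ its integral against $2\pi\rho^{-2s-1}d\rho$ converges absolutely, and equals $\widetilde H(s,l)$ by the formula for the Mellin transform of $J_{|l|}$. Inversion gives \eqref{eq:Mellin} on these lines, and \eqref{eq:Hbound} lets us move the line within the strip.
\end{proof}

\section{Non-Archimedean Analysis}

For $(n,c)=(1)$ put
\[
F(n;c)=S(n^2,1;c)e[2n/c]=\sumst_{\alpha\,(\mathrm{mod}\,c)}e\bigg[\frac{n(\alpha+1)^2\bar\alpha}c\bigg].
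\]
For $\chi$ primitive modulo $\ff$ and $\ff|c$, put
\[
\widehat F(\chi;c)=\frac1{\varphi(c)}\ \sumst_{n\,(\mathrm{mod}\,c)}\bar\chi(n)F(n;c).
\]
Then $\widehat F(\chi;ic)=\bar\chi(i)\widehat F(\chi;c)$. For coprime $c_1,c_2$, the Chinese remainder theorem gives
\begin{equation}\label{eq:mult}
\widehat F(\chi_1\chi_2;c_1c_2)=\bar\chi_1(c_2)\bar\chi_2(c_1)\widehat F(\chi_1;c_1)\widehat F(\chi_2;c_2).
\end{equation}
The sizes of these coefficients are determined in \cite[\S4]{Yo} and \cite[Lemma 4.1]{Qi}. We need their generating series. The calculation below is valid at every prime, including $1+i$.

\begin{lem}\label{lem:local}
Let $\varpi$ be a prime of norm $q$, let $\chi$ be primitive modulo $\varpi^f$, and let $\varpi^d$ be the conductor of $\chi^2$. For $|x|<\sqrt q$ set $Z(x)=\sum_{j\geqslant f}\widehat F(\chi;\varpi^j)(x/q)^j$. Then
\[
Z(x)=\begin{cases}
(1-x^2/q)^{-1}+x/(q^2-q),&f=0,\\
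\kappa\,(x/q)^fq^{d/2}x^{2(f-d)},&f\geqslant1,\ d\geqslant1,\\
\kappa\,(x/q)^fx^{2(f-1)}(x^2-1)(1-x^2/q)^{-1},&f\geqslant1,\ d=0,
\end{cases}
\]
where $\kappa$ is independent of $x$ and $|\kappa|=q^{f/2}/\varphi(\varpi^f)$.
\end{lem}

\begin{proof}
If $f=0$, the $n$-sum is a Ramanujan sum. For $j=1$ it equals $q-1$ at $\alpha=-1$ and $-1$ at the other $q-2$ classes, so $\widehat F=1/(q-1)$. For $j\geqslant2$, counting the $\alpha$ for which $\varpi^j$ or $\varpi^{j-1}$ divides $(\alpha+1)^2$ gives
\[
\varphi(\varpi^j)\widehat F=q^{j+\lfloor j/2\rfloor}-q^{j-1+\lceil j/2\rceil}.
\]
So $\widehat F$ is $q^{j/2}$ for even $j$ and $0$ for odd $j\geqslant3$. This is the first case.

Let $f\geqslant1$, and let $\mathrm{g}(\chi)$ denote the Gauss sum. The $n$-sum vanishes unless $(\alpha+1)^2$ has valuation exactly $j-f$. Thus $j=f+2\nu$ and $\alpha=\varpi^\nu u-1$ with $u$ invertible, and
\[
\widehat F(\chi;\varpi^{f+2\nu})=\frac{\mathrm{g}(\bar\chi)q^\nu}{\varphi(\varpi^f)}\ \sumst_{u\,(\mathrm{mod}\,\varpi^f)}\chi^2(u)\bar\chi(\varpi^\nu u-1).
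\]
Insert $\bar\chi(a)=\mathrm{g}(\chi)^{-1}\sum_b\chi(b)e[ab/\varpi^f]$ and replace $u$ by $u\bar b$. This gives
\[
\widehat F(\chi;\varpi^{f+2\nu})=\frac{\chi(-1)\mathrm{g}(\bar\chi)^2q^\nu}{\mathrm{g}(\chi)\varphi(\varpi^f)}\ \sumst_{u\,(\mathrm{mod}\,\varpi^f)}\chi^2(u)e\big[\varpi^{\nu-f}u\big].
\]
If $d\geqslant1$, the last sum vanishes unless $\nu=f-d$, and then has modulus $q^{f-d/2}$. If $d=0$, it is $0$ for $\nu<f-1$, is $-q^{f-1}$ for $\nu=f-1$, and is $q^f-q^{f-1}$ for $\nu\geqslant f$. Summing over $\nu$ completes the proof.
\end{proof}

Now let $\chi$ be primitive modulo $\ff$. Call $l$ \emph{admissible} if $\chi(i)i^l=1$. In that case
\[
\xi(\fn)=\chi(n)\eta_l(n)\RN(n)^s
\]
is a well-defined, completely multiplicative function of ideals.

\begin{lem}\label{lem:global}
For $l$ admissible, $(\fk,\ff)=(1)$, and $\sigma>0$, we have the absolutely convergent identity
\[
\sum_{\fg|\fk}\frac{\mu(\fg)}{\RN(\fg)\xi(\fg)}\sum_{\substack{(c):\ \ff|c\\(c,k)=(1)}}\frac{\widehat F(\chi;c)\eta_{-l}(c)}{\RN(c)^{1+s}}=\mathscr{L}(\xi)\sum_{\fe|\fk}\beta(\fe,\xi),
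\]
where $\beta$ and $\mathscr{L}$ have the following properties.

{\rm(1)} $\beta(\fe,\xi)$ vanishes unless $\fe$ is square-free. For $\sigma>-1/2$ it is holomorphic and $O\big(\RN(\fe)^{-1+2\sigma_-+\eps}\big)$. Also $\mathscr{M}(\fk)=(G(0)/4\pi)\sum_{\fe|\fk}\beta(\fe,1)$.

{\rm(2)} $\mathscr{L}(\xi)$ is entire in $s$ unless $\ff=(1)$ and $l=0$. In that case its only pole is simple, at $s=0$, with residue $\pi/8$.

{\rm(3)} For $-1/2\leqslant\sigma\leqslant1$ and $|s|\geqslant\eps$,
\[
\mathscr{L}(\xi)\ll\RN(\ff)^{-1-\sigma+\sigma_-+\eps}(1+|t|+|l|)^{2\sigma_-+\eps}.
\]
\end{lem}

\begin{proof}
For each $\fp=(\varpi)$, factor $\chi=\chi_{\fp}\chi'$ into its $\fp$-part and the rest. Put $q=\RN(\fp)$ and $x=\bar\chi'(\varpi)\eta_{-l}(\varpi)q^{-s}$, and let $Z_{\fp}$ be the series $Z(x)$ attached to $\chi_{\fp}$. For $\fp\nmid\ff$ we have $x=1/\xi(\fp)$. By \eqref{eq:mult}, the left side equals $\prod_{\fp|\fk}(1-x/q)\prod_{\fp\nmid\fk}Z_{\fp}$. The identity therefore holds with
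\begin{gather*}
\mathscr{L}(\xi)=\prod_{\fp|\ff}Z_{\fp}\prod_{\fp\nmid\ff}\Big(1-\frac{x^2}q\Big)^{-1},\qquad \rho_{\fp}=\frac{x(1-x^2/q)}{q^2-q},\\
\beta(\fe,\xi)=\mu^2(\fe)\prod_{\fp|\fe}\bigg(\Big(1-\frac xq\Big)\Big(1-\frac{x^2}q\Big)-1-\rho_{\fp}\bigg)\prod_{\fp\nmid\fe\ff}(1+\rho_{\fp}).
\end{gather*}
We set $\beta(\fe,\xi)=0$ if $(\fe,\ff)\neq(1)$. Since $|x|=q^{-\sigma}$, we have $\rho_{\fp}\ll q^{-3/2}$ for $\sigma\geqslant-1/2$. Also $\rho_{\fp}=q^{-2}$ when $x=1$. Statement (1) follows.

Let $\psi$ be the primitive Hecke character inducing $\bar\chi^2\eta_{-2l}$. Its conductor is $\prod\fp^d$, and in the third case of Lemma \ref{lem:local} the factor $(1-x^2/q)^{-1}$ is an Euler factor of $L(1+2s,\psi)$. Hence
\[
\mathscr{L}(\xi)=L(1+2s,\psi)\prod_{\fp|\ff}Z'_{\fp},\qquad |Z'_{\fp}|\leqslant4q^{-f(1+\sigma)+(f-d)(2\sigma_--1/2)},
\]
where $Z'_{\fp}$ is a polynomial in $x$. A pole requires $\psi=1$, that is, $\chi^2$ principal and $l=0$. In that case every $Z'_{\fp}$ contains the factor $x^2-1=q^{-2s}-1$, which vanishes at $s=0$. So the pole survives only for $\ff=(1)$, where $\mathscr{L}(\xi)=\zeta_{\mathbb{Q}(i)}(1+2s)$. This proves (2).

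The convexity bound is
\[
L(1+2s,\psi)\ll\Big((1+|t|+|l|)^2\prod_{\fp|\ff}q^d\Big)^{\sigma_-+\eps}.
\]
Since $\sigma_-\leqslant1/2$, we have $(f-d)(2\sigma_--1/2)+d\sigma_-\leqslant f\sigma_-$, and (3) follows.
\end{proof}

\section{Proof of Proposition \ref{prop:K}}\label{sec:K}

\subsection{Expansion into Hecke Characters}

In \eqref{eq:K} write the modulus as $c_0c$, where $(c,k)=(1)$ and $c_0$ is a fixed generator of an ideal $\fg|\fk^\infty$. Twisted multiplicativity of Kloosterman sums shows that the summand vanishes unless $\fg$ is square-free. In that case
\[
S(k^2,1;c_0c)\,e[2k/c_0c]=\mu(\fg)F(k/c_0;c).
\]
Expand
\[
F(n;c)=\sum_{\ff|c}F_{\ff}(n;c),\qquad F_{\ff}(n;c)=\sumst_{\chi\,(\mathrm{mod}\,\ff)}\widehat F(\chi;c)\chi(n).
\]
For $\ff'|c$, the sum $\sum_{\ff|\ff'}F_{\ff}(n;c)$ is the average of $F(n';c)$ over the invertible $n'\equiv n\,(\mathrm{mod}\,\ff')$. Thus $F_{\ff}(n;c)\ll\RN(c)^{1/2+\eps}$, by M\"obius inversion and Weil's bound. By \eqref{eq:Hsmall}, the conductors with $\RN(\ff)>X^8$ contribute $O(N^2X^{-4+\eps})$ to $\mathscr{K}(\fk)$. This is $O(1)$ in norm by \eqref{eq:HS}, and we discard these conductors.

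For each remaining $\chi$, insert \eqref{eq:Mellin} with $0<\sigma<1$. Summing over the four associates of $c$ gives a factor $4$ and selects the admissible $l$. By Lemma \ref{lem:global}, what remains of $\mathscr{K}(\fk)$ is
\begin{equation}\label{eq:dual}
-\frac1{8\pi^5i}\sum_{\fe|\fk}\ \sum_{\RN(\ff)\leqslant X^8}\ \sumst_{\chi\,(\mathrm{mod}\,\ff)}\ \sum_{l\text{ adm.}}\int_{(\sigma)}\widetilde H(s,l)\mathscr{L}(\xi)\beta(\fe,\xi)\xi(\fk)\,ds .
\end{equation}
Each line of integration may be moved within $-1/2<\sigma<1$. The only pole occurs for $\ff=(1)$, $l=0$, $s=0$. Crossing it for every $\fe$ contributes
\begin{equation}\label{eq:residue}
-\frac{2\pi i}{8\pi^5i}\cdot\big(-8\pi^2G(0)\big)\cdot\frac\pi8\sum_{\fe|\fk}\beta(\fe,1)=\mathscr{M}(\fk).
\end{equation}

\subsection{Separation of Variables}

Fix $\fd,M,a,b$ as in the definition of the norm, take $\fk=\fd\fm\fn$, and put $K=\RN(\fd)M^2$. Then $\RN(\fk)\asymp K$ and $M^2\leqslant K\leqslant N^2$.

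A square-free $\fe$ divides $\fd\fm\fn$ exactly when it factors, necessarily uniquely, as $\fe=\fe_0\fe_1\fe_2$ with
\[
\fe_0=(\fe,\fd),\qquad(\fm,\fe_1\fe_2)=\fe_1,\qquad\fe_2|\fn .
\]
Fix $\fe_0,\fe_1,\fe_2$. The conditions on $\fm$ and $\fn$ are now separate. Put
\[
E=\RN(\fe_1\fe_2),\qquad L_j=\frac{2M}{\RN(\fe_j)},\qquad A_1^2=\sum_{\fe_1|\fm}|a_{\fm}|^2,\qquad A_2^2=\sum_{\fe_2|\fn}|b_{\fn}|^2 .
\]
We may suppose that $L_1,L_2\geqslant1$.

Split \eqref{eq:dual} into dyadic blocks $C\leqslant\RN(\ff)<2C$, $Y\leqslant1+|l|<2Y$. By \eqref{eq:Hbound}, the blocks with $Y>X^\eps Y_0$ are negligible. On any other block, and for $|\sigma|\geqslant\eps$, Lemmas \ref{lem:arch} and \ref{lem:global} give
\[
\widetilde H(s,l)\mathscr{L}(\xi)\beta(\fe,\xi)K^\sigma\ll X^\eps(1+|t|)^{-2}W(\sigma),
\]
where
\[
W(\sigma)=UV^{1-4\sigma}K^\sigma Y^{2\sigma+2\sigma_-}\max\big\{1,(Y_0/Y)^{4\sigma-1}\big\}\,C^{-1-\sigma+\sigma_-}E^{-1+2\sigma_-}.
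\]
The sums over $\fm/\fe_1$ and $\fn/\fe_2$ have lengths $L_1$ and $L_2$. For each $t$ we apply Cauchy--Schwarz and Lemma \ref{lem:LS}, choosing one generator for each ideal. The contribution of the block to the bilinear form, taken on the line $\sigma$, is then
\begin{equation}\label{eq:block}
\ll X^\eps W(\sigma)\sqrt{D_1D_2}\,A_1A_2,\qquad D_j=\max\big\{L_j,\ CY\sqrt{L_j},\ C^2Y\big\}.
\end{equation}

\subsection{Choice of the Contour}

Set $\sigma_j=-1/2$, $0$, or $1$ according as $D_j$ equals its first, second, or third entry. In case of a tie take the smallest value. Using $Y\leqslant X^\eps Y_0$, we have
\[
W(-1/2)\ll\frac{X^\eps UV^3}{\sqrt K},\qquad W(0)\ll\frac{X^\eps UV}{CE},\qquad W(1)\ll\frac{X^\eps K}{U^2C^2YE}.
\]
In the three cases, $W(\sigma_j)D_j$ is therefore bounded by $X^\eps$ times
\[
\frac{UV^3}{\RN(\fe_j)},\qquad\frac{V^2\sqrt N}E,\qquad\frac{N^2}{U^2E},
\]
respectively. Thus in every case
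\[
W(\sigma_j)D_j\ll\frac{X^\eps\mathscr{R}}{\RN(\fe_j)},\qquad\mathscr{R}=UV^3+V^2\sqrt N+\frac{N^2}{U^2}.
\]

Move the line of the block to a $\sigma\in[-1/2+\eps,1-\eps]$ with $|\sigma|\geqslant\eps$ that lies within $\eps$ of $(\sigma_1+\sigma_2)/2$. In the block $C=Y=1$ we have $\sigma_1=\sigma_2=-1/2$. So the pole is crossed for every $\fe$, and its total contribution is exactly \eqref{eq:residue}.

The function $\log W(\sigma)$ is convex, with slope $O(\log X)$. Hence $W(\sigma)\ll X^\eps\sqrt{W(\sigma_1)W(\sigma_2)}$, and \eqref{eq:block} is
\[
\ll X^\eps\mathscr{R}\,\frac{A_1}{\sqrt{\RN(\fe_1)}}\,\frac{A_2}{\sqrt{\RN(\fe_2)}} .
\]
There are $O(X^\eps)$ choices of $\fe_0$, $C$, and $Y$. Finally,
\[
\sum_{\fe_1}\frac{A_1}{\sqrt{\RN(\fe_1)}}\leqslant\bigg(\sum_{\RN(\fe_1)\leqslant2M}\frac1{\RN(\fe_1)}\bigg)^{1/2}\bigg(\sum_{\fm}\tau(\fm)|a_{\fm}|^2\bigg)^{1/2}\ll X^\eps,
\]
and likewise for $\fe_2$. This proves the proposition.

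\section{Proof of Proposition \ref{prop:E}}

The characters $\vartheta_{t,p}$ have conductor $(1)$, and only the trivial one is real. So the classical zero-free region for $L(s,\vartheta)$ holds without exceptional zero, and in it $1/L(s,\vartheta)$ is bounded by a power of the logarithm of the analytic conductor (see \cite{Co} and \cite[Theorem 5.10]{IK}).

Put $R=\exp(\log^3X)$. For $|t|,|p|\leqslant X^2$, Perron's formula gives
\[
\frac1{L(1,\vartheta)}=\sum_{\RN(\fr)\leqslant R}\frac{\mu(\fr)\vartheta(\fr)}{\RN(\fr)}+O(X^{-A}).
\]
The remaining $(t,p)$ contribute negligibly with either expression, by the decay of $h$. By \eqref{eq:Poisson} with $j=2$,
\begin{equation}\label{eq:E}
\mathscr{E}(\fk)=\frac1{4\pi}\sum_{\fa|\fk^2}\ \sum_{\RN(\fr),\RN(\fr')\leqslant R}\frac{\mu(\fr)\mu(\fr')}{\RN(\fr\fr')}\sum_{w:\ (e^w)=\fa\fr/\fk\fr'}G(w)+O(X^{-A}).
\end{equation}

Consider first the terms with $\fa\fr=\fk\fr'$, for which the inner sum is $G(0)$. Removing the cutoff $R$ from them costs $O(TP\,\tau(\fk^2)\RN(\fk)/R)$, which is negligible. The completed sum is an Euler product. At $\fp\nmid\fk$ the ideals $\fr$ and $\fr'$ have equal valuation, so the factor is $1+\RN(\fp)^{-2}$. At $\fp|\fk$ each of the four pairs of valuations occurs once, so the factor is $(1-1/\RN(\fp))^2$. These terms therefore give $\mathscr{M}(\fk)$.

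For the other terms write $\fa/\fk=\mathfrak{u}/\mathfrak{v}$ in lowest terms, so that $\mathfrak{uv}|\fk$. Write $\fx\approx\fy$ if $\fx\neq\fy$ and these ideals have generators with $|x/y-1|\leqslant1/2U$. By the support of $G$, the other terms total $O(UV\Phi(\fk))$, where
\[
\Phi(\fk)=\sum_{\mathfrak{uv}|\fk}\ \sum_{\substack{\RN(\fr),\RN(\fr')\leqslant R\\\mathfrak{u}\fr\approx\mathfrak{v}\fr'}}\frac1{\RN(\fr\fr')}\ll X^\eps .
\]
A disc of radius $\rho$ about a Gaussian integer contains $O(\rho^2)$ other Gaussian integers. So each ideal $\fx$ is related by $\approx$ to $O(\RN(\fx)/U^2)$ ideals, all of comparable norm. Using $2\tau(\fx)\tau(\fy)\leqslant\tau(\fx)^2+\tau(\fy)^2$, we get
\[
\sum_{\RN(\fk)\leqslant4N^2}\Phi(\fk)\ll N^2\sum_{\substack{\fx\approx\fy\\\RN(\fx),\RN(\fy)\leqslant4N^2R}}\frac{\tau(\fx)\tau(\fy)}{\RN(\fx\fy)}\ll\frac{N^2}{U^2}\sum_{\RN(\fx)\leqslant4N^2R}\frac{\tau(\fx)^2}{\RN(\fx)}\ll\frac{N^2X^\eps}{U^2}.
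\]
Since $\Phi\ll X^\eps$, the same bound holds for $\sum\Phi(\fk)^2$. Then \eqref{eq:HS} yields $\|\mathscr{E}-\mathscr{M}\|\ll UV\cdot NX^\eps/U$, as required.

\section{Proof of Theorem \ref{thm:main}}

By \eqref{eq:Kuz},
\[
\mathscr{C}=\mathscr{D}+(\mathscr{K}-\mathscr{M})-(\mathscr{E}-\mathscr{M}),
\]
and clearly $\|\mathscr{D}\|\ll UV^3$. Observe that
\[
VN\leqslant\big(UV^3\cdot N^2/U^2\big)^{1/2},\qquad V^2\sqrt N\leqslant\big(UV^3\cdot VN\big)^{1/2}.
\]
Propositions \ref{prop:K} and \ref{prop:E} therefore give
\begin{equation}\label{eq:normC}
\|\mathscr{C}\|\ll\big(UV^3+N^2/U^2\big)X^\eps .
\end{equation}

At the cost of a logarithm, assume that $a$ is supported on $N'<\RN(\fn)\leqslant2N'$ with $N'\leqslant N$. By positivity we may replace the left side of \eqref{eq:def} by the sum over all of $\Pi_c$ with weights $\omega'_\pi h(t_\pi,p_\pi)$. The Hecke eigenvalues are real and satisfy
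\begin{equation}\label{eq:Hecke}
\lambda_\pi(\fm^2)\lambda_\pi(\fn^2)=\sum_{\fd\fd'|(\fm,\fn)}\mu^2(\fd)\,\lambda_\pi\big((\fm\fn/\fd\fd'^2)^2\big);
\end{equation}
here a divisor of $(\fm^2,\fn^2)$ has been written as $\fd\fd'^2$ with $\fd$ square-free. So the weighted sum equals
\[
\sum_{\fd,\fd'}\mu^2(\fd)\sum_{\fm,\fn}a_{\fd\fd'\fm}\,\overline{a}_{\fd\fd'\fn}\,\mathscr{C}(\fd\fm\fn)\leqslant\|\mathscr{C}\|\sum_{\fd,\fd',\fn}|a_{\fd\fd'\fn}|^2\ll X^\eps\|\mathscr{C}\|\sum_{\fn}|a_{\fn}|^2 .
\]
Together with \eqref{eq:normC} this proves \eqref{eq:main}.

\section{Proof of Theorem \ref{thm:two}}

\subsection{The Upper Bound}

The constant $\varDelta$ is non-decreasing in $T$ and $P$. Enlarge $V$ to $V'=\max\{V,N^{1/3}\}$ and $U$ to $U'=\max\{U,N^{2/3}/V'\}\leqslant V'$. Then
\[
U'V'^3+N^2/U'^2\ll UV'^3+V'^2N^{2/3}\ll UV^3+V^2N^{2/3}+N^{4/3}.
\]
So \eqref{eq:upper} follows from Theorem \ref{thm:main}.

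\subsection{Two Standard Lower Bounds}

Take $\fk=(1)$ in \eqref{eq:Kuz}. We have $\mathscr{D}\asymp UV^3$ and $\mathscr{E}\ll UV^{1+\eps}$, while $\mathscr{K}\ll1$ by \eqref{eq:Hsmall} and Weil's bound. Hence $\sum_{\Pi_c(T,P)}\omega_\pi\ll UV^3$ for all $T,P\geqslant1$, and $\mathscr{C}((1))\asymp UV^3$ for large $V$.

By the first of these bounds and the decay of $h$, the $\pi$ outside $\Pi_c(BT,BP)$ contribute $O(UV^3/B)$ to $\mathscr{C}((1))$. Taking $B$ to be a large constant and rescaling, we find for large $T$ and $P$ that
\[
\varDelta(T,P,N)\geqslant\sum_{\pi\in\Pi_c(T,P)}\omega_\pi\gg UV^3 .
\]

We now use quadratic base change \cite{La}. A Hecke cusp form $f$ for $\mathrm{SL}_2(\mathbb{Z})$ lifts to some $\pi_f\in\Pi_c$. The lift is cuspidal because $f$ is not dihedral. Distinct forms have distinct lifts, because the twist of $f$ by the quadratic character modulo $4$ is ramified. The parameter of $\pi_f$ is $(2t_f,0)$ if $f$ is a Maass form with Laplace eigenvalue $1/4+t_f^2$, and $(0,k-1)$ if $f$ is holomorphic of weight $k$.

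Let $\pi_0$ be the lift of the form of weight $12$. Rankin--Selberg theory for $\Sym\pi_0$ \cite{GJ} and Deligne's bound give $\sum_{\RN(\fn)\leqslant N}\lambda_{\pi_0}(\fn^2)^2\gg N$. The choice $a_{\fn}=\lambda_{\pi_0}(\fn^2)$ shows that $\varDelta(T,P,N)\gg N$.

\subsection{The Base Change Bias}

It remains to prove $\varDelta(T,P,N)\gg V^2\sqrt NX^{-\eps}$. In view of the two bounds just obtained, we may assume that $25\leqslant N\leqslant V^{4-2\delta}$, where $\delta>0$ is small and fixed, and that $V$ is large in terms of $\delta$.

If $V=T$, let $\mathcal{F}$ be the set of Hecke--Maass cusp forms with $t_f\leqslant T/2$. Otherwise let $\mathcal{F}$ be the set of holomorphic Hecke cusp forms with $k-1\leqslant P$. In both cases $|\mathcal{F}|\ll V^2$ and the lifts lie in $\Pi_c(T,P)$. For a rational prime $\ell\equiv1\,(\mathrm{mod}\,4)$, which splits in $\CO$, we have
\[
\lambda_{\pi_f}((\ell)^2)=\lambda_f(\ell^2)^2\geqslant0 .
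\]
We claim that
\begin{equation}\label{eq:claim}
\sum_{f\in\mathcal{F}}\lambda_f(\ell^2)^2\gg V^{2-\eps}\qquad(\ell\leqslant V^{2-\delta}).
\end{equation}
By \cite{HL} it is enough to prove this with the weights $1/L(1,\Sym f)$ inserted.

For Maass forms this is the case $n=\ell^2$ of Kuznetsov's mean value theorem \cite[Theorem 6]{Ku} for the Fourier coefficients of an orthonormal basis:
\[
\sum_{t_f\leqslant T}\frac{|\rho_f(n)|^2}{\cosh\pi t_f}=\frac{T^2}{\pi^2}+O\big(T\log T+Tn^\eps+n^{1/2+\eps}\big).
\]

For holomorphic forms, sum the Petersson formula against $u((k-1)/P)$, where $u\geqslant0$ is a fixed bump function on $[1/2,1]$. The Petersson weights are $\asymp1/(PL(1,\Sym f))$, and the diagonal is $\asymp P$. With $\check u(y)=\int u(x)e^{-2\pi ixy}dx$, Bessel's integral and Poisson summation give
\[
\sum_{k\text{ even}}i^ku\Big(\frac{k-1}P\Big)J_{k-1}(x)=-\int_{\mathbb{R}}\check u(y)\sin\Big(x\cos\frac{2\pi y}P\Big)dy .
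\]
All moments of $\check u$ vanish, so Taylor expansion in $y$ shows that this is $O(P^{-A})$ for $1\leqslant x\leqslant P^{2-\eps}$. Termwise estimates on the left give $O(xP^{-A})$ for $x\leqslant1$ and $O(P/\sqrt x)$ for $x>P^{2-\eps}$. Take $x=4\pi\ell^2/c$ and use Weil's bound. The off-diagonal is
\[
\ll1+\frac P\ell\sum_{c\ll\ell^2P^{\eps-2}}(c,\ell^2)^{1/2}c^\eps\ll1+\ell P^{\eps-1}=o(P).
\]
This proves \eqref{eq:claim}.

Let $a$ be the indicator function of the ideals $(\ell)$ with $\ell\leqslant\sqrt N$ prime and $\ell\equiv1\,(\mathrm{mod}\,4)$. Their number is $Q\gg\sqrt N/\log N$. We have $\omega_\pi\gg V^{-\eps}$ by \cite[Theorem 2]{Li}. So, by Cauchy--Schwarz and \eqref{eq:claim},
\[
Q\,\varDelta(T,P,N)\gg\frac{V^{-\eps}}{|\mathcal{F}|}\bigg(\sum_\ell\sum_{f\in\mathcal{F}}\lambda_f(\ell^2)^2\bigg)^2\gg V^{2-\eps}Q^2 .
\]
This completes the proof of \eqref{eq:lower}.

\section{Proof of Theorem \ref{thm:moments}}

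The function
\[
L(s,\Sym\pi)=\zeta_{\mathbb{Q}(i)}(2s)\sum_{\fn}\frac{\lambda_\pi(\fn^2)}{\RN(\fn)^s}
\]
is entire and self-dual \cite{GJ}, with gamma factor $\Gamma(s)\Gamma(s+it_\pi+|p_\pi|)\Gamma(s-it_\pi+|p_\pi|)$. For $\pi\in\Pi_c(T,P)$ and $|s|\leqslant2V$, the square root of its analytic conductor is $O(|s|V^2)$. Put $N=2|s|V^{2+\eps}$.

Truncate the approximate functional equation \cite[Theorem 5.3, Proposition 5.4]{IK} at $N$, and write its weight as a Mellin integral on the line with real part $\eps$. This gives
\[
L(s,\Sym\pi)\ll1+V^\eps\int_{\mathbb{R}}\bigg|\sum_{\RN(\fn)\leqslant N}a_{\fn}(y)\lambda_\pi(\fn^2)\bigg|e^{-y^2/2}dy,
\]
where the coefficients
\[
a_{\fn}(y)=\sum_{\fm:\ \RN(\fm^2\fn)\leqslant N}\RN(\fm^2\fn)^{-s-\eps-iy}\ll\RN(\fn)^{-1/2}
\]
do not depend on $\pi$. Insert $\omega_\pi\gg V^{-\eps}$ and apply Cauchy--Schwarz and \eqref{eq:upper}. Since $N\ll V^{3+\eps}$, the second moment is $O\big((UV^3+V^2N^{2/3})V^\eps\big)$. This is \eqref{eq:2nd}.

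By \eqref{eq:Hecke}, the square of the Dirichlet polynomial above is $\sum_{\RN(\fk)\leqslant N^2}b_{\fk}\lambda_\pi(\fk^2)$, where
\[
b_{\fk}=\sum_{\fd\fm\fn=\fk}\mu^2(\fd)\sum_{\fd'}a_{\fd\fd'\fm}(y)\,a_{\fd\fd'\fn}(y)\ll\frac{V^\eps}{\sqrt{\RN(\fk)}} .
\]
H\"older's inequality and \eqref{eq:upper}, with $N^2$ in place of $N$, bound the fourth moment by $O(N^{8/3}V^\eps)$. This is \eqref{eq:4th}.

\end{document}
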